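\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fc}{\boldsymbol{f}_c}
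\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ress}{r_{\mathrm{ess}}}

\begin{document}

\title[Holomorphic correspondences without expansion]{Thermodynamic formalism for holomorphic correspondences without expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Ruelle--Perron--Frobenius theorem for arbitrary holomorphic and anti-holomorphic correspondences on compact Riemann surfaces. No expansion is assumed, the graph may be singular or reducible, and the two degrees are arbitrary. The potential is H\"older continuous and satisfies a pressure gap that extends the notion of a hyperbolic potential of a rational map.

We show that the dominant Ruelle operator is quasi-compact on a Besov-type algebra of continuous functions. There are finitely many ergodic equilibrium states. They are Markov, mix exponentially fast up to a period, and satisfy the central limit theorem. For a generic correspondence, the gap fails exactly when some ergodic equilibrium state branches at the same rate forward and backward in time.

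We also extend the theorem of Lyubich and Ma\~n\'e. A correspondence that preserves no probability measure has exactly one ergodic measure of maximal entropy if its degrees differ, and exactly two if they agree. Finally, for every $c\in\C$, we obtain a unique equilibrium state for $z^{q/p}+c$ and each H\"older potential of oscillation less than $\frac12\log(q/p)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{holomorphic correspondence} $T$ on a compact connected Riemann surface $X$ is a multivalued map whose graph $\cO_2(T)=\{(x,y):y\in T(x)\}$ is a complex curve in $X\times X$ with no horizontal or vertical component. If the graph is such a curve in $X\times\overline X$, then $T$ is \emph{anti-holomorphic}. We call correspondences of either kind \emph{conformal}. They include rational maps, finite generating sets of Kleinian groups and of rational semigroups, and the matings of maps with groups in \cite{BP94,LLMM21}. A generic point has $d_+$ images and $d_-$ preimages.

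\subsubsection*{Thermodynamic formalism for rational maps}

For a rational map of degree at least two, the theory needs no expansion. Lyubich \cite{Ly83} and Ma\~n\'e \cite{Ma83} proved that the measure of maximal entropy is unique. Denker and Urba\'nski \cite{DU91} and Przytycki \cite{Pr90} treated H\"older potentials $\phi$ with a pressure gap. In its invariant form, the gap says that $\int\phi\diff\mu$ is less than the pressure for every invariant measure $\mu$; such potentials are called \emph{hyperbolic} \cite{IR12}. Statistical properties of their equilibrium states are studied in \cite{Ha99,SUZ15}, and a spectral gap is obtained in \cite{BD24} under further assumptions.

\subsubsection*{Thermodynamic formalism for correspondences}

Li, Li, and Zhang \cite{LLZ23} defined pressure and equilibrium states for correspondences, and proved Ruelle--Perron--Frobenius theorems under expansiveness assumptions. They point to the extension of such theorems beyond uniform hyperbolicity as an active direction. Other variational principles appear in \cite{Wa25,GS26}. The later uniqueness theorems of Zhang and Zhu \cite{ZZ25} and of Seshadri and Sridharan \cite{SS26} again assume expansion. Special classes of rational semigroups are treated in \cite{SU07,ASU20}.

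Without expansion, what is known for general correspondences concerns the zero potential. Dinh and Sibony \cite{DS08} proved that $h(T)\leq\log\max\{d_+,d_-\}$, and noted that equality can fail. Canonical measures were constructed in \cite{DS06} when $d_+\neq d_-$, and by Dinh, Kaufmann, and Wu \cite{DKW20} when $d_+=d_-$ and $T$ is not weakly modular. The entropy was computed for some classes in \cite{BS21}, and Matus de la Parra \cite{Ma23} found measures of maximal entropy for certain matings.

Two features separate a general correspondence from a map. The orbit of a critical value grows exponentially, so the usual count of univalent inverse branches breaks down; see \cite[Section~1]{DKW20}. Moreover, expanding and contracting behavior can be carried by the same set, and either can realize the pressure. This article has three aims:
\begin{enumerate}
\item[(i)] to identify the hyperbolic potentials of a correspondence;
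\item[(ii)] to prove a Ruelle--Perron--Frobenius theorem for them, for every conformal correspondence;
\item[(iii)] to classify the measures of maximal entropy.
\end{enumerate}

\subsection*{Statement of main results}

Let $\Omega$ be the space of orbits $(x_n)_{n\in\Z}$, where $x_{n+1}\in T(x_n)$. Let $\sigma$ be the shift and $\cM$ the set of $\sigma$-invariant Borel probability measures. A \emph{potential} $\phi\in C(\cO_2(T),\R)$ is regarded as a function of $(x_0,x_1)$. Its topological pressure in the sense of \cite{LLZ23} is
\[
P(T,\phi)=\sup_{\nu\in\cM}\Bigl\{h_\nu(\sigma)+\int\phi\diff\nu\Bigr\},
\]
and a measure attaining the supremum is an \emph{equilibrium state}. The \emph{marginal} of $\nu$ is the law of $x_0$. We call $\nu$ \emph{diffuse} if its marginal has no atoms.

\subsubsection*{Hyperbolic potentials}

We call the points of $\cO_2(T)$ \emph{edges}. An edge $(x,y)$ has a multiplicity $m_+(x,y)$ as an image of $x$, and a multiplicity $m_-(x,y)$ as a preimage of $y$. Both equal $1$ outside a finite set $S$ of \emph{singular edges}. The backward and forward \emph{Ruelle operators} on $C(X)$ are
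\[
\cL^-_\phi u(y)=\sum_{x\in T^{-1}(y)}m_-(x,y)e^{\phi(x,y)}u(x),\qquad
\cL^+_\phi u(x)=\sum_{y\in T(x)}m_+(x,y)e^{\phi(x,y)}u(y).
\]
Their spectral radii are denoted by $\lambda_-(\phi)$ and $\lambda_+(\phi)$. The \emph{branching entropies} of $\nu\in\cM$ are the conditional entropies
\[
h_-(\nu)=H_\nu(x_0\mid x_1,x_2,\dots),\qquad h_+(\nu)=H_\nu(x_1\mid x_0,x_{-1},\dots).
\]
They are the folding entropies \cite{Ru96} of the two one-sided shifts.

\begin{definition}\label{d:hyp}
An ergodic $\nu\in\cM$ is \emph{balanced} if $h_+(\nu)=h_-(\nu)$. A potential $\phi$ is \emph{hyperbolic} if, for every balanced ergodic $\nu$ and for both signs,
\[
h_\pm(\nu)+\int\log m_\pm\diff\nu+\int\phi\diff\nu<P(T,\phi).
\]
\end{definition}

The multiplicity term vanishes unless a singular edge lies on a cycle. For a rational map this is the usual notion, apart from a correction on superattracting cycles (Subsection~\ref{ss:degenerate}).

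\subsubsection*{Equilibrium states}

In Subsection~\ref{ss:space} we define Banach algebras $\cB_b\subseteq C(X)$ that contain $C^\alpha(X)$ when $\alpha b>2$. An operator is \emph{quasi-compact} if its essential spectral radius is less than its spectral radius. As in \cite{LLZ23}, $T$ is \emph{strongly transitive} if $\bigcup_{n\geq1}T^{-n}(x)$ is dense in $X$ for every $x\in X$.

\begin{thmx}\label{t:A}
Let $T$ be a conformal correspondence and $\phi$ a hyperbolic H\"older potential.
\begin{enumerate}
\item[(i)] We have $e^{P(T,\phi)}=\max\{\lambda_-(\phi),\lambda_+(\phi)\}$. For each sign that attains the maximum, $\cL^\pm_\phi$ is quasi-compact on $\cB_b$ for all sufficiently large $b$.
\item[(ii)] Equilibrium states exist, and only finitely many of them are ergodic. The ergodic ones are diffuse Markov measures.
\item[(iii)] Let $\nu$ be an ergodic equilibrium state with marginal $\mu$. There is a finite Borel partition $X_0,\dots,X_{N-1}$ of $X$, cyclically permuted by $\nu$-almost every orbit, with the following property. For each $\alpha\in(0,1]$ there are $C>0$ and $\theta<1$ such that
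\[
\biggl|\int u(x_0)v(x_{nN})\diff\nu-N\sum_{l=0}^{N-1}\int_{X_l}u\diff\mu\int_{X_l}v\diff\mu\biggr|\leq C\theta^n\|u\|_{C^\alpha}\|v\|_{C^\alpha}
\]
for all $u,v\in C^\alpha(X)$ and $n\geq0$. For real H\"older $u$, the sums $n^{-1/2}\sum_{l<n}\bigl(u(x_l)-\int u\diff\mu\bigr)$ converge in law to a centered, possibly degenerate, Gaussian.
\item[(iv)] Suppose that $T$ is strongly transitive and $\lambda=\lambda_-(\phi)=e^{P(T,\phi)}$. For all large $b$ there are a positive $g\in\cB_b$ and a probability measure $m$ such that $gm$ is the marginal of an equilibrium state and
\[
\Bigl\|\lambda^{-n}(\cL^-_\phi)^nu-g\int u\diff m\Bigr\|_{\cB_b}\leq C\theta^n\|u\|_{\cB_b}\qquad(u\in\cB_b)
\]
for some $C>0$ and $\theta<1$. If both $T$ and $T^{-1}$ are strongly transitive, then there are at most two ergodic equilibrium states. In that case, for each H\"older potential $\psi$, the function $t\mapsto P(T,\phi+t\psi)$ is near $0$ the maximum of at most two real-analytic functions.
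\end{enumerate}
\end{thmx}

The Markov measures in (ii) give equilibrium states $(\mu,\cQ)$ in the sense of \cite{LLZ23}. Without hyperbolicity, both existence and finiteness can fail (Subsection~\ref{ss:degenerate}). We do not describe the equilibrium states of non-hyperbolic potentials. The next theorem says what these potentials are, under a condition that holds generically (Subsection~\ref{ss:generic}).

\begin{thmx}\label{t:B}
For every conformal correspondence, the hyperbolic potentials form an open subset of $C(\cO_2(T),\R)$. Suppose that no singular edge lies on a cycle. Then every potential has an equilibrium state, and it is hyperbolic if and only if none of its ergodic equilibrium states is balanced. In particular, $\phi$ is then hyperbolic whenever $\max\phi-\min\phi<|\log(d_-/d_+)|$.
\end{thmx}

\subsubsection*{Measures of maximal entropy}

We say that $T$ \emph{preserves} a probability measure $\mu$ on $X$ if
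\[
\int\sum_{y\in T(x)}m_+(x,y)f(x,y)\diff\mu(x)=\int\sum_{x\in T^{-1}(y)}m_-(x,y)f(x,y)\diff\mu(y)
\]
for every $f\in C(\cO_2(T))$. This forces $d_+=d_-$. When $T$ is a finite set of M\"obius maps, it means that each of them preserves $\mu$. The following theorem makes no assumption on singular edges.

\begin{thmx}\label{t:C}
Let $T$ be a conformal correspondence that preserves no probability measure. Then $h(T)=\log\max\{d_+,d_-\}$. There is exactly one ergodic measure of maximal entropy if $d_+\neq d_-$, and there are exactly two if $d_+=d_-$. They are diffuse Markov measures. If in addition no singular edge lies on a cycle, then every potential uniformly close to a constant is hyperbolic.
\end{thmx}

\subsection*{Application to a family of holomorphic correspondences}

For integers $1\leq p<q$ and $c\in\C$, let $\fc(z)=\{w\in\CDach:(w-c)^p=z^q\}$. In \cite[Theorems~F and~G]{LLZ23}, all H\"older potentials are treated for two open sets of parameters where $\fc$ is expanding on its Julia set. We restrict the potential and allow every parameter.

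\begin{thmx}\label{t:D}
Let $c\in\C$, and let $\phi$ be a H\"older potential for $\fc$ with $\max\phi-\min\phi<\frac12\log(q/p)$. Then $\phi$ has a unique equilibrium state. It is a diffuse Markov measure and satisfies Theorem~\ref{t:A}~(iii) with $N=1$. The support of its marginal does not depend on $\phi$.
\end{thmx}

\subsection*{Strategies of this article}

The main idea is that the backward operator on a conformally invariant space is controlled by both directions of time. The seminorm of $\cB_b$ integrates the $b$th power of the oscillation over all balls, against a measure that conformal maps preserve at small scales. Write $b\phi=(b-1)\psi+\eta$. H\"older's inequality and a change of variables then give, away from singular edges,
\[
\ress(\cL^-_\phi)^b\leq\lambda_-(\psi)^{b-1}\lambda_+(\eta).
\]
Convex duality shows that a good splitting exists when the relevant measures satisfy $h_+<h_-$. Singular edges cost a constant factor that is independent of $b$ and is paid only near $S$, where those measures have little mass. In particular, we never follow the orbits of critical values.

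Several ingredients have precedents. Oscillation seminorms are due to Keller \cite{Ke85} and Saussol \cite{Sa00}. Conformally invariant Besov spaces appear in \cite{BP03}. Sobolev-type and logarithmic norms were used for transfer operators of maps in \cite{MS00,BD24}. The case $b=2$, $\phi=0$ of the displayed bound corresponds to the Cauchy--Schwarz inequality for Dirichlet norms in \cite{DKW20}, and the construction of the measure in Section~\ref{s:mme} follows \cite{DS06,DKW20}. Lemma~\ref{l:dual} is a formula of Donsker--Varadhan type \cite{DV75}. Proposition~\ref{p:gromov} is a weighted form of Gromov's volume argument \cite{Gr03,DS08}.

\subsection*{Structures}

Section~\ref{s:not} fixes notation. Section~\ref{s:ex} contains the examples and the proof of Theorem~\ref{t:D}; it uses the later sections, which do not depend on it. Section~\ref{s:press} compares the pressure with the two spectral radii and proves Theorem~\ref{t:B}. Section~\ref{s:qc} establishes quasi-compactness. Theorem~\ref{t:A} is proved in Section~\ref{s:eq}, and Theorem~\ref{t:C} in Section~\ref{s:mme}.

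\section{Notation}\label{s:not}

Fix a smooth conformal metric on $X$ whose area measure $A$ has mass one. Its open balls are denoted by $B(x,r)$. Products of copies of $X$ carry the maximum of the distances. The set of orbit segments with $n$ points is $\cO_n(T)\subseteq X^n$, and $\Omega^+$ is the space of orbits $(x_0,x_1,\dots)$. We identify $\cM$ with the set of invariant measures on $\Omega^+$. The letter $C$ denotes constants that may change from line to line.

Let $\pi=(\pi_1,\pi_2)\colon\Gamma\to\cO_2(T)$ be the normalization of the graph. Thus $\Gamma$ is a compact, possibly disconnected, Riemann surface. The maps $\pi_1$ and $\pi_2$ are branched coverings of degrees $d_+$ and $d_-$, with $\pi_1$ holomorphic and $\pi_2$ holomorphic or anti-holomorphic. The multiplicities are the sums of local degrees
\[
m_+(x,y)=\sum_{\pi(\gamma)=(x,y)}\deg_\gamma\pi_1,\qquad m_-(x,y)=\sum_{\pi(\gamma)=(x,y)}\deg_\gamma\pi_2,
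\]
and $S=\{m_+m_->1\}$. All critical points of $\pi_1$ and $\pi_2$ lie over $S$. Functions on $\cO_2(T)$ are also regarded as functions on $\Gamma$, and $\nu(S)$ means $\nu\{(x_0,x_1)\in S\}$.

Replacing $T$ by $T^{-1}$ reverses time and exchanges the signs $+$ and $-$. We therefore prove statements for one sign only.

A measure $\nu\in\cM$ is \emph{Markov} if $x_0$ and $(x_2,x_3,\dots)$ are conditionally independent given $x_1$. This is the usual Markov property, and it is invariant under time reversal. By \cite[Sections~4 and~5]{LLZ23}, the pressure of $T$ equals that of the shift, and the entropy of a stationary kernel equals that of its Markov measure. So the terminology of the introduction agrees with \cite{LLZ23}.

Besides the classical variational principle and analytic perturbation theory of simple eigenvalues, we use three standard results.
\begin{itemize}
\item \cite{He93}. Let $L$ be a bounded operator on a Banach space whose unit ball is totally bounded for a weaker norm $|\cdot|$. If $\|L^nu\|\leq\rho^n\|u\|+C_n|u|$ for all $n$ and $u$, then the essential spectral radius satisfies $\ress(L)\leq\rho$.
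\item \cite{Fa53}. Let $\cE$ and $\cN$ be convex sets with $\cE$ compact. If $f\colon\cE\times\cN\to\R$ is affine in each variable and continuous in the first, then $\inf_\cN\max_\cE f=\max_\cE\inf_\cN f$.
\item \cite{GL78}. Let $(y_l)$ be a stationary ergodic Markov chain with marginal $\mu$ and transition operator $R$. If $u=w-Rw$ with $w\in L^2(\mu)$ real, then $n^{-1/2}\sum_{l<n}u(y_l)$ converges in law to a centered, possibly degenerate, Gaussian.
\end{itemize}

\section{Examples of holomorphic correspondences}\label{s:ex}

\subsection{The family $z^{q/p}+c$}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Let $T=\fc$. We have $d_+=p$ and $d_-=q$. The singular edges are $(0,c)$ and $(\infty,\infty)$, and on both of them $m_+=p$ and $m_-=q$.

Put $Z_0=\{\infty\}$ if $c\neq0$, and $Z_0=\{0,\infty\}$ if $c=0$. Let $V$ be a union of small round discs centered on $Z_0$, so that $T(V)\subseteq V$ and all forward orbits in $V$ converge to $Z_0$. Then $Y=\CDach\smallsetminus V$ satisfies $T^{-1}(Y)\subseteq Y$. Every ergodic measure is either carried by $Y$ or is the Dirac mass at a fixed point in $Z_0$. By Theorem~\ref{t:C}, there is a unique measure of maximal entropy, it has entropy $\log q$, and its marginal $\mu_0$ is carried by $Y$.

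\smallskip
\emph{Step 1. Reduction to a hyperbolic potential.}
Choose a smooth $\chi\geq0$ on $\CDach$ with $\chi=0$ on $Y$ and $\chi=\log q$ on $Z_0$. Set $\phi'(x,y)=\phi(x,y)-\chi(x)$. Both $\phi$ and $\phi'$ have pressure at least $\log q+\min\phi$, which exceeds $\frac12\log(pq)+\max\phi$. So no Dirac mass in $Z_0$ is an equilibrium state for either, and the two potentials have the same equilibrium states.

We check Definition~\ref{d:hyp} for $\phi'$. For the Dirac masses in $Z_0$, the left side is at most $\max\phi$. Let $\nu$ be a balanced ergodic measure on $Y$, and put $f=\nu\{x_0=0\}$. Then $f\leq1/2$, because either $f=0$ or $0$ is always followed by $c\neq0$. Since $0$ has only one image, $h_\pm(\nu)\leq(1-f)\log p$. Hence
\[
h_\pm(\nu)+\int\log m_\pm\diff\nu\leq(1-f)\log p+f\log q\leq\tfrac12\log(pq).
\]
Thus $\phi'$ is hyperbolic. Moreover, $\lambda_+(\phi')\leq pe^{\max\phi}$, so $\lambda=\lambda_-(\phi')=e^{P(T,\phi')}$ and only the backward operator attains the maximum. The same conclusions hold for $\phi=0$, with $\lambda=q$.

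\smallskip
\emph{Step 2. The support.}
Put $J=\supp\mu_0$. Since $(\cL_0^-)^*\mu_0=q\mu_0$, we have $T^{-1}(J)\subseteq J$. By \eqref{e:W12}, every smooth $u$ satisfies
\begin{equation}\label{e:L2}
\Bigl\|(\cL^-_0)^nu-q^n\int u\diff\mu_0\Bigr\|_{L^2(A)}\leq C(pq)^{n/2}.
\end{equation}
The coefficients in the expansion \eqref{e:spec} are continuous functions. Hence normalized iterates of a quasi-compact Ruelle operator that converge in $L^2(Y,A)$ also converge uniformly on $Y$. Apply this to the potential $-\chi$, whose operator agrees with $\cL_0^-$ on $Y$. We get $q^{-n}(\cL^-_0)^nu\to\int u\diff\mu_0$ uniformly on $Y$. Therefore $J$ is exact in the sense of Lemma~\ref{l:minimal}.

Now let $u\geq0$ be smooth and vanish on $J$. Then $0\leq(\cL^-_{\phi'})^nu\leq e^{n\max\phi}(\cL^-_0)^nu$. By \eqref{e:L2}, $\lambda^{-n}(\cL^-_{\phi'})^nu$ tends to $0$ in $L^2(Y,A)$, hence uniformly on $Y$. Let $\mu$ be the marginal of an ergodic equilibrium state. By \eqref{e:Rn}, $R^nu\to0$ boundedly $\mu$-almost everywhere, so $\int u\diff\mu=0$. Thus $\mu(J)=1$. Lemma~\ref{l:minimal} gives uniqueness, $\supp\mu=J$, and $N=1$. Theorem~\ref{t:A} gives the rest.
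\end{proof}

\subsection{Generic correspondences}\label{ss:generic}

Let $T$ be any holomorphic correspondence on $\CDach$. We claim that, for almost every M\"obius map $M$, no singular edge of $M\circ T$ lies on a cycle. The singular edges of $M\circ T$ are the pairs $(x,My)$ with $(x,y)\in S$. For each $n$, the maps $M$ for which such an edge lies on a cycle of length $n$ form an algebraic subset of $\mathrm{PGL}_2(\C)$. It suffices to find one $M$ outside all of these subsets.

Choose $z_1$ that is not the initial point of an edge in $S$. Choose $z_2\notin T(z_1)$ that is not the terminal point of an edge in $S$. Let $M$ send the complement of a small disc around $z_2$ into a small disc around $z_1$. For $(x,y)\in S$, all forward orbits of $My$ stay in the latter disc, so they never reach $x$.

\subsection{Degenerate cases}\label{ss:degenerate}

If $T$ is a rational map, then $h_+=0$, so the balanced measures are those with $h_-=0$. They include all ergodic measures of zero entropy. An ergodic measure charges $S$ only if it lies on a superattracting cycle. Apart from these cycles, Definition~\ref{d:hyp} therefore says that $\int\phi\diff\nu<P(T,\phi)$ for all invariant $\nu$.

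For $T(z)=\{z,-z\}$, each pair $\{z,-z\}$ with $z\in\C^*$ carries a full two-shift. So there are uncountably many ergodic measures of maximal entropy.

For $T(z)=\{2z,z/2\}$, the subsystems on $\{2^i:|i|\leq n\}$ have entropy tending to $\log2$. So $h(T)=\log 2$ by Proposition~\ref{p:gromov}. An ergodic measure of entropy $\log2$ would be carried by $\C^*$. By Corollary~\ref{c:top}, the process $\log_2|x_n|$ would then have independent uniform steps $\pm1$, which contradicts stationarity. Hence there is no measure of maximal entropy.

The last two examples show that the hypotheses of Theorems~\ref{t:A} and~\ref{t:C} cannot be dropped.

\section{Branching entropies and topological pressure}\label{s:press}

\subsection{Basic properties of branching entropies}

\begin{lemma}\label{l:basic}
Let $\nu\in\cM$.
\begin{enumerate}
\item[(i)] $h_\pm(\nu)\leq\min\{h_\nu(\sigma),\log d_\pm\}$.
\item[(ii)] $h_\pm(\nu)$ is the average of $h_\pm$ over the ergodic components of $\nu$. In particular, $h_\pm$ is affine.
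\item[(iii)] If $\nu$ is ergodic and not diffuse, then $h_+(\nu)=h_-(\nu)=h_\nu(\sigma)$. This applies when $\nu$ is ergodic and $\nu(S)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $x_1$, the point $x_0$ takes at most $d_-$ values. For a finite Borel partition $\cA$ of $X$,
\[
h_\nu(\sigma)\geq H_\nu\bigl(\cA(x_0)\mid\cA(x_1),\cA(x_2),\dots\bigr)\geq H_\nu\bigl(\cA(x_0)\mid x_1,x_2,\dots\bigr).
\]
The right side increases to $h_-(\nu)$ along a refining sequence of partitions with mesh tending to $0$.

(ii) By Birkhoff's theorem, invariant sets are measurable with respect to $(x_1,x_2,\dots)$ modulo $\nu$. So the conditional law of $x_0$ given $(x_1,x_2,\dots)$ is the same for $\nu$ and for almost every ergodic component.

(iii) Let $z$ be an atom of the marginal. Choose a finite Borel partition $\cP$ of $\cO_2(T)$ such that both coordinates are injective on each piece and $\{x=z\}$ is a union of pieces. Write $\cP_n$ for the piece containing $(x_n,x_{n+1})$. Almost every orbit visits $z$ infinitely often in both directions, and the $\cP_n$ detect these visits. Starting from a visit, injectivity recovers the orbit step by step. Hence $(\cP_n)_{n\geq1}$ and $(x_n)_{n\geq1}$ determine each other, and so do $(\cP_n)_{n\leq-1}$ and $(x_n)_{n\leq0}$. Thus $\cP$ is a generator and
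\[
h_-(\nu)=H_\nu(\cP_0\mid\cP_1,\cP_2,\dots)=h_\nu(\sigma)=H_\nu(\cP_0\mid\cP_{-1},\cP_{-2},\dots)=h_+(\nu).\qedhere
\]
\end{proof}

\subsection{A characterization of the spectral radii}

For $\nu\in\cM$ and $\Psi\in C(\Omega,\R)$, set
\[
F_\pm(\nu)=h_\pm(\nu)+\int\log m_\pm\diff\nu,\qquad P_\pm(\Psi)=\sup_{\nu\in\cM}\Bigl\{F_\pm(\nu)+\int\Psi\diff\nu\Bigr\}.
\]
Let $\cE_\pm(\Psi)$ be the set of measures that attain the supremum. For $\Psi\in C(\Omega^+,\R)$, define
\[
\bL_\Psi U(x_1,x_2,\dots)=\sum_{x_0\in T^{-1}(x_1)}m_-(x_0,x_1)\,(e^{\Psi}U)(x_0,x_1,\dots).
\]
This operator acts on $C(\Omega^+)$, because $\sum_xm_-(x,y)\delta_x$ depends continuously on $y$. We also write $H_-(\nu)=H_\nu(x_0\mid x_1)$ and $H_+(\nu)=H_\nu(x_1\mid x_0)$.

\begin{lemma}\label{l:dual}
The functions $F_\pm$ are upper semicontinuous. For $\Psi\in C(\Omega^+,\R)$, the spectral radius of $\bL_\Psi$ is $e^{P_-(\Psi)}$. For a potential $\phi$, we have $P_\pm(\phi)=\log\lambda_\pm(\phi)$, and every measure in $\cE_\pm(\phi)$ is Markov. Finally, for every $\nu\in\cM$,
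\begin{equation}\label{e:one}
H_\pm(\nu)+\int\log m_\pm\diff\nu=\inf\Bigl\{-\int\eta\diff\nu:\eta\in C(\cO_2(T),\R),\ \cL^\pm_\eta1\leq1\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For a probability vector $(p_i)$ and weights $m_i>0$, Gibbs' inequality reads
\[
\sum p_i\log(m_i/p_i)\leq\log\sum m_ie^{t_i}-\sum p_it_i.
\]
Equality is approached by $t_i=\log(\max\{p_i,\epsilon\}/m_i)$ as $\epsilon\to0$. Applying this to the conditional laws of $x_0$ gives
\begin{equation}\label{e:Finf}
F_-(\nu)=\inf_\Psi\int(\log\bL_\Psi1-\Psi)\diff\nu,
\end{equation}
where $\Psi$ ranges over bounded Borel functions on $\Omega^+$. Continuous $\Psi$ suffice. Indeed, we can approximate boundedly and almost everywhere for the finite measure $\bL_0^*\nu\geq\nu$. So $F_-$ is upper semicontinuous. Conditioning on $x_1$ alone, and normalizing by subtracting $\log\cL^-_\psi1(x_1)$ from a potential $\psi$, gives \eqref{e:one}.

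Let $e^{\varrho(\Psi)}$ be the spectral radius of $\bL_\Psi$. For $\rho>e^{\varrho(\Psi)}$, the function $G=\sum_{n\geq0}\rho^{-n}\bL_\Psi^n1$ is continuous and positive, and $\bL_\Psi G\leq\rho G$. Inserting $\Psi+\log G-\log G\circ\sigma$ in \eqref{e:Finf} gives $P_-(\Psi)\leq\log\rho$. Hence $P_-\leq\varrho$.

The function $\varrho$ is convex, monotone, and continuous. It commutes with adding constants and is unchanged by adding coboundaries. It therefore has a subgradient at $\Psi$, and this subgradient is some $\nu\in\cM$. For any $\Psi'$, the function $\Psi''=\Psi'-(\log\bL_{\Psi'}1)\circ\sigma$ has $\varrho(\Psi'')=0$. So $0\geq\varrho(\Psi)+\int(\Psi''-\Psi)\diff\nu$. By \eqref{e:Finf}, $F_-(\nu)+\int\Psi\diff\nu\geq\varrho(\Psi)$. Thus $P_-=\varrho$.

For a potential $\phi$, we have $\bL^n_\phi1=(\cL_\phi^-)^n1$, so $P_-(\phi)=\log\lambda_-(\phi)$. In this case $G$ depends on one coordinate. Then \eqref{e:one} gives
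\[
H_-(\nu)+\int\log m_-\diff\nu+\int\phi\diff\nu\leq P_-(\phi)\qquad(\nu\in\cM).
\]
Since $h_-\leq H_-$, each $\nu\in\cE_-(\phi)$ has $h_-(\nu)=H_-(\nu)$. This equality is the Markov property.
\end{proof}

By Lemmas~\ref{l:basic} and~\ref{l:dual}, $\cE_\pm(\phi)$ is nonempty, compact, and convex. It contains almost every ergodic component of each of its elements. Moreover,
\begin{equation}\label{e:der}
\lim_{t\to0^+}\frac{P_\pm(\phi+t\Psi)-P_\pm(\phi)}{t}=\max_{\nu\in\cE_\pm(\phi)}\int\Psi\diff\nu\qquad\text{for }\Psi\in C(\Omega,\R).
\end{equation}
Here ``$\geq$'' is immediate. For ``$\leq$'', note that maximizers for $\phi+t\Psi$ accumulate only on $\cE_\pm(\phi)$ as $t\to0$.

\subsection{Comparison with the topological pressure}

\begin{prop}\label{p:gromov}
For every $\Psi\in C(\Omega,\R)$, we have $P(\sigma,\Psi)\leq\max\{P_+(\Psi),P_-(\Psi)\}$.
\end{prop}

\begin{proof}
Both sides are Lipschitz in $\Psi$ and are unchanged when $\Psi$ is composed with $\sigma$. So we may assume that $\Psi$ depends only on $x_0,\dots,x_k$. For $\underline x\in\cO_{n+1}(T)$, put $w(\underline x)=\exp\sum_{i=0}^{n-k}\Psi(x_i,\dots,x_{i+k})$. The pressure is the exponential growth rate in $n$, as $\epsilon\to0$, of the supremum of $\sum_Ew$ over $2\epsilon$-separated sets $E\subseteq\cO_{n+1}(T)$.

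In the anti-holomorphic case, conjugate the complex structure on every second factor of $X^{n+1}$. Then $\cO_{n+1}(T)$ is an analytic subset on which each coordinate has finite fibers. It has no isolated points, because $\pi_1$ and $\pi_2$ are open. So it is a curve, and its area form is the sum of the pullbacks of $\mathrm dA$ by the $n+1$ coordinates.

Use uniformly bi-Lipschitz charts in each factor. By Lelong's inequality, the part of the curve within distance $\epsilon$ of any of its points has area at least $c\epsilon^2$, with $c>0$ independent of $n$. If $\Delta$ is the modulus of continuity of $\Psi$, it follows that
\[
\sum_Ew\leq\frac{e^{(n+1)\Delta(\epsilon)}}{c\epsilon^2}\sum_{j=0}^n\int_X\sum_{\underline x\,:\,x_j=y}w(\underline x)\diff A(y).
\]
Up to a bounded factor, the inner sum is the product of a sum over backward orbits of $y$ of length $j$ and a sum over forward orbits of length $n-j$. By Lemma~\ref{l:dual} for $T$ and $T^{-1}$, it is at most $C_\delta\exp\bigl(jP_-(\Psi)+(n-j)P_+(\Psi)+n\delta\bigr)$ for every $\delta>0$. The claim follows.
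\end{proof}

Put $P_*(\phi)=\max\{P_+(\phi),P_-(\phi)\}$, and call a sign \emph{dominant} if it attains this maximum. Let $\cE(\phi)$ be the set of ergodic measures that lie in $\cE_\pm(\phi)$ for a dominant sign.

\begin{cor}\label{c:top}
Let $\phi$ be a potential.
\begin{enumerate}
\item[(i)] If $\nu$ is ergodic and $h_\nu(\sigma)+\int\phi\diff\nu=P_*(\phi)$, then $\nu\in\cE(\phi)$.
\item[(ii)] If $\nu\in\cE(\phi)$ and $\nu(S)=0$, then $\nu$ is an equilibrium state and $P(T,\phi)=P_*(\phi)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply Proposition~\ref{p:gromov} to $\phi+t\Psi$ and use \eqref{e:der}. This shows that $\int\Psi\diff\nu$ is at most the maximum of $\int\Psi$ over the sets $\cE_\pm(\phi)$ with dominant sign. By the Hahn--Banach theorem, $\nu$ lies in the convex hull of these sets, which is compact. Being extreme in $\cM$, it lies in one of them.

(ii) Here $F_\pm(\nu)=h_\pm(\nu)\leq h_\nu(\sigma)$, while $P(T,\phi)\leq P_*(\phi)$.
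\end{proof}

\begin{lemma}\label{l:hyp}
A potential $\phi$ is hyperbolic if and only if no measure in $\cE(\phi)$ is balanced. In that case $P(T,\phi)=P_*(\phi)$, and $\cE(\phi)$ is the set of ergodic equilibrium states. If moreover the sign $-$ is dominant, then every $\nu\in\cE_-(\phi)$ satisfies $\nu(S)=0$ and $h_+(\nu)<h_-(\nu)$.
\end{lemma}

\begin{proof}
Since $P_*(\phi)\geq P(T,\phi)$, a balanced measure in $\cE(\phi)$ violates Definition~\ref{d:hyp}. Suppose that there is none. By Lemma~\ref{l:basic}~(iii), all measures in $\cE(\phi)$ are diffuse. Corollary~\ref{c:top} then shows that $P(T,\phi)=P_*(\phi)$ and identifies the ergodic equilibrium states. A measure violating Definition~\ref{d:hyp} would now belong to $\cE(\phi)$, so $\phi$ is hyperbolic.

If $-$ is dominant and $\nu\in\cE_-(\phi)$ is ergodic, then
\[
h_+(\nu)+\int\phi\diff\nu\leq P_+(\phi)\leq P_-(\phi)=h_-(\nu)+\int\phi\diff\nu.
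\]
As $\nu$ is not balanced, $h_+(\nu)<h_-(\nu)$. For general $\nu\in\cE_-(\phi)$, use the ergodic decomposition.
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}

Suppose that non-hyperbolic potentials $\phi_n$ converge to a hyperbolic potential $\phi$. Passing to a subsequence and reversing time if necessary, we find balanced ergodic measures $\nu_n\to\nu$ with $F_-(\nu_n)+\int\phi_n\diff\nu_n\geq P(T,\phi_n)$. The right side tends to $P_*(\phi)$. By upper semicontinuity, the sign $-$ is dominant for $\phi$ and $\nu\in\cE_-(\phi)$. Hence $\nu(S)=0$, and so $\nu_n(S)\to0$. Therefore
\[
h_+(\nu)=F_+(\nu)\geq\limsup h_+(\nu_n)=\limsup F_-(\nu_n)\geq P_*(\phi)-\int\phi\diff\nu=h_-(\nu).
\]
This contradicts Lemma~\ref{l:hyp}, and proves openness.

If no singular edge lies on a cycle, Poincar\'e recurrence gives $\nu(S)=0$ for all $\nu\in\cM$. By Corollary~\ref{c:top}, for every $\phi$ the nonempty set $\cE(\phi)$ is the set of ergodic equilibrium states. Lemma~\ref{l:hyp} gives the stated criterion. Finally, a balanced measure has $h_\pm\leq\log\min\{d_+,d_-\}$, whereas $P(T,\phi)=P_*(\phi)\geq\log\max\{d_+,d_-\}+\min\phi$. \qed

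\section{Quasi-compactness of Ruelle operators}\label{s:qc}

From now on, $\cL_\phi$ stands for $\cL^-_\phi$.

\subsection{The Banach algebras $\cB_b$}\label{ss:space}

For $b>2$ and $u\in C(X,\C)$, put
\[
o_u(x,r)=\diam u(B(x,r)),\qquad G_u(x)=\int_0^{1/e}o_u(x,r)^b\log\frac1r\,\frac{\mathrm dr}{r^3},\qquad[u]_b=\Bigl(\int_XG_u\diff A\Bigr)^{1/b}.
\]
Let $\cB_b=\{u\in C(X,\C):[u]_b<\infty\}$, with the norm $\|u\|_{\cB_b}=\|u\|_\infty+[u]_b$.

\begin{lemma}\label{l:space}
The space $\cB_b$ is a Banach algebra, and its unit ball is relatively compact in $C(X)$. It contains $C^\alpha(X)$ continuously if $\alpha b>2$. For Lipschitz $f$, we have $[f\circ u]_b\leq\operatorname{Lip}(f)[u]_b$.
\end{lemma}

\begin{proof}
If $z\in B(x,r)$ and $2r\leq s\leq3r<1/e$, then $o_u(x,r)\leq o_u(z,s)$. Integrating over these $z$ and $s$ gives $o_u(x,r)^b\log(1/3r)\leq C[u]_b^b$. So the unit ball is equicontinuous. Completeness follows from Fatou's lemma, and the other claims follow from pointwise bounds on the oscillation.
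\end{proof}

\subsection{A change of variables}

For $\gamma\in\Gamma$, let $U(\gamma,r)$ be the component of $\pi_2^{-1}(B(\pi_2\gamma,r))$ that contains $\gamma$. The local normal forms of $\pi_2$ show that $\diam U(\gamma,r)\leq Cr^{1/d_-}$ for small $r$, in any fixed smooth metric on $\Gamma$. Each such component covers the ball with constant degree. Hence, counting preimages with multiplicity,
\begin{equation}\label{e:osc}
o_{\cL_\phi u}(y,r)\leq\sum_{\gamma\in\pi_2^{-1}(y)}\diam\bigl(e^\phi\cdot u\circ\pi_1\bigr)\bigl(U(\gamma,r)\bigr).
\end{equation}
For $u\in C(X,\C)$ and $\delta>0$, write
\[
\tilde o_u(\gamma,r)=\diam u\bigl(\pi_1U(\gamma,r)\bigr),\qquad I_\delta(\gamma)=\int_0^\delta\tilde o_u(\gamma,r)^b\log\frac1r\,\frac{\mathrm dr}{r^3}.
\]

\begin{lemma}\label{l:cov}
There is $K_0\geq1$, depending only on $T$ and the metric, with the following property. Let $\epsilon>0$, and let $D_c$ be sufficiently small disjoint coordinate discs around the critical points $c$ of $\pi_1$ and $\pi_2$. Then, for $\delta$ small enough, for all $b>2$, and for all $u$:
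\begin{enumerate}
\item[(i)] $I_\delta\,\pi_2^*\mathrm dA\leq(1+\epsilon)\,\pi_1^*(G_u\,\mathrm dA)$ on $\Gamma\smallsetminus\bigcup D_c$;
\item[(ii)] $\int_{D_c}I_\delta\,\pi_2^*\mathrm dA\leq K_0\int_{D_c}\pi_1^*(G_u\,\mathrm dA)$ for each $c$.
\end{enumerate}
\end{lemma}

It is essential that $K_0$ does not depend on $b$.

\begin{proof}
(i) On this compact set, $j=|D\pi_1|/|D\pi_2|$ is bounded above and away from $0$. By conformality, $\pi_1^*\mathrm dA=j^2\pi_2^*\mathrm dA$. Let $(1+\epsilon')^3=1+\epsilon$ and $s=(1+\epsilon')j(\gamma)r$. If $\delta$ is small and $r<\delta$, then
\[
\pi_1U(\gamma,r)\subseteq B(\pi_1\gamma,s),\qquad s<1/e,\qquad\log(1/r)\leq(1+\epsilon')\log(1/s).
\]
Since $r^{-3}\mathrm dr=(1+\epsilon')^2j^2s^{-3}\mathrm ds$, the claim follows.

(ii) Let $k=\deg_c\pi_1$ and $l=\deg_c\pi_2$. Choose a coordinate $t$ centered at $c$ in which $\pi_2=t^l$, for a suitable holomorphic or anti-holomorphic chart of $X$. Then $|D\pi_1|\asymp|t|^{k-1}$ and $|D\pi_2|\asymp|t|^{l-1}$. All constants below depend only on these charts. Fix a small constant $a>0$, and split the integral into two regions.

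\smallskip
\emph{Region 1: $r\leq a|t|^l$.} In the chart, the ball $B(\pi_2\gamma,r)$ lies in the disc of radius $|t|^l/2$ around $t^l$. So $U(\gamma,r)$ lies within $Cr|t|^{1-l}$ of $t$, in a region where $|D\pi_1|\leq C|t|^{k-1}$. Thus $\pi_1U(\gamma,r)\subseteq B(\pi_1\gamma,s)$ with $s=C_1r|t|^{k-l}$. For small $D_c$ we have $s\leq|t|^{1/2}<1/e$, and hence
\[
\log\frac1r=\log\frac1s+(l-k)\log\frac1{|t|}+\log C_1\leq C\log\frac1s.
\]
Also $r^{-3}\mathrm dr\,\pi_2^*\mathrm dA\leq Cs^{-3}\mathrm ds\,\pi_1^*\mathrm dA$. This region therefore contributes at most $C\int_{D_c}\pi_1^*(G_u\,\mathrm dA)$.

\smallskip
\emph{Region 2: $a|t|^l<r<\delta$.} Here $U(\gamma,r)$ lies within $Cr^{1/l}$ of $c$. So $\pi_1U(\gamma,r)\subseteq B(z,s)$, where $z=\pi_1c$ and $s=C_2r^{k/l}$. For fixed $r$, the relevant values of $t$ form a set of $\pi_2^*A$-measure at most $Cr^2$. With $\delta'=C_2\delta^{k/l}$, the contribution is at most
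\[
C\int_0^{\delta'}o_u(z,s)^b\log\frac1s\,\frac{\mathrm ds}{s}.
\]
For $x\in B(z,s)$ we have $o_u(z,s)\leq o_u(x,2s)$. Averaging over such $x$ bounds the last expression by $C\int_{B(z,\delta')}G_u\diff A$. Once $\delta$ is so small that $B(z,\delta')\subseteq\pi_1(D_c)$, this is at most $C\int_{D_c}\pi_1^*(G_u\,\mathrm dA)$.
\end{proof}

\subsection{The essential spectral radius}

Put $K=\log(4K_0)$.

\begin{prop}\label{p:LY}
Let $\phi$ be an $\alpha$-H\"older potential and let $b>2d_-/\alpha$. Then $\cL_\phi$ is bounded on $\cB_b$. Suppose that $\psi,\eta,\kappa\in C(\cO_2(T),\R)$ satisfy
\[
b\phi=(b-1)\psi+\eta-\kappa,\qquad\cL^+_\eta1\leq1,\qquad\kappa\geq0,\qquad\kappa\geq K\text{ on }S.
\]
Then $b\log\ress(\cL_\phi)\leq(b-1)P_-(\psi)$.
\end{prop}

\begin{proof}
Such triples exist: take $\kappa=K$ and $\eta=-\log d_+$. Fix any one of them, and put $\Lambda=\|\cL_\psi1\|_\infty$. Let $\epsilon>0$. Choose the discs $D_c$ so small that, on $D_c$,
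\[
e^{\eta-\kappa}\leq2e^{\eta(c)-K}\qquad\text{and}\qquad e^{\eta(c)}\leq2e^\eta.
\]
Then choose $\delta$ as in Lemma~\ref{l:cov}. By \eqref{e:osc} and the H\"older continuity of $\phi$, for $r<\delta$,
\[
o_{\cL_\phi u}(y,r)\leq\sum_{\gamma\in\pi_2^{-1}(y)}e^{\phi(\gamma)}\tilde o_u(\gamma,r)+C\|u\|_\infty r^{\alpha/d_-}.
\]
Since $\alpha b/d_->2$, the last term contributes at most $C\|u\|_\infty$ to $[\cL_\phi u]_b$. So do the radii $r\geq\delta$. H\"older's inequality gives
\[
\Bigl(\sum_\gamma e^{\phi(\gamma)}\tilde o_u(\gamma,r)\Bigr)^b\leq\Lambda^{b-1}\sum_\gamma e^{\eta(\gamma)-\kappa(\gamma)}\tilde o_u(\gamma,r)^b.
\]
Integrate the last sum over $y\in X$ and $r<\delta$. By Lemma~\ref{l:cov} and the choice of $K$, the result is
\[
\int_\Gamma e^{\eta-\kappa}I_\delta\,\pi_2^*\mathrm dA\leq(1+\epsilon)\int_\Gamma e^\eta\,\pi_1^*(G_u\,\mathrm dA)=(1+\epsilon)\int_XG_u\,\cL^+_\eta1\diff A\leq(1+\epsilon)[u]_b^b.
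\]
Minkowski's inequality now yields
\[
[\cL_\phi u]_b\leq\bigl((1+\epsilon)\Lambda^{b-1}\bigr)^{1/b}[u]_b+C\|u\|_\infty.
\]
Thus $\cL_\phi$ is bounded on $\cB_b$. Iterating, and using Lemma~\ref{l:space} and \cite{He93}, we get $\ress(\cL_\phi)^b\leq\Lambda^{b-1}$.

Finally, let $\Lambda'>\rho>e^{P_-(\psi)}$. A smooth function $G$ uniformly close to $\sum_n\rho^{-n}\cL_\psi^n1$ satisfies $G>0$ and $\cL_\psi G\leq\Lambda'G$. Put $\xi(x,y)=\log G(x)-\log G(y)$. Replace $\psi$ by $\psi+\xi$ and $\phi$ by $\phi+(1-1/b)\xi$. The hypotheses are preserved, and the new $\Lambda$ is at most $\Lambda'$. The new operator is conjugate to $\cL_\phi$ by multiplication by $G^{1-1/b}$. Letting $\Lambda'\to e^{P_-(\psi)}$ completes the proof.
\end{proof}

\begin{theorem}\label{t:qc}
Let $\phi$ be a hyperbolic H\"older potential for which the sign $-$ is dominant. For all large $b$, the operator $\cL_\phi$ on $\cB_b$ has spectral radius $\lambda_-(\phi)$, and $\ress(\cL_\phi)<\lambda_-(\phi)$.
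\end{theorem}

\begin{proof}
The set $\cN=\{\eta\in C(\cO_2(T),\R):\cL^+_\eta1\leq1\}$ is convex. Let $\nu\in\cE_-(\phi)$. It is Markov by Lemma~\ref{l:dual}, so $H_+(\nu)=h_+(\nu)$. By \eqref{e:one} and Lemma~\ref{l:hyp},
\[
\inf_{\eta\in\cN}\int(\phi-\eta)\diff\nu=h_+(\nu)+\int\phi\diff\nu<h_-(\nu)+\int\phi\diff\nu=P_-(\phi).
\]
By the minimax theorem, a single $\eta\in\cN$ satisfies $\max_{\nu\in\cE_-(\phi)}\int(\phi-\eta)\diff\nu<P_-(\phi)$.

Let $\kappa_n=K\max\{0,1-n\dist(\cdot,S)\}$, with $\kappa_n=0$ if $S$ is empty. The measures in $\cE_-(\phi)$ do not charge $S$. By Dini's theorem, $\int\kappa_n\diff\nu\to0$ uniformly on $\cE_-(\phi)$. So for some $\kappa=\kappa_n$, the function $\Theta=\phi-\eta+\kappa$ satisfies
\[
\max_{\nu\in\cE_-(\phi)}\int\Theta\diff\nu<P_-(\phi).
\]
None of these choices depends on $b$. Apply Proposition~\ref{p:LY} with $\psi=\phi+\Theta/(b-1)$. By \eqref{e:der}, as $b\to\infty$,
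\[
b\log\ress(\cL_\phi)\leq(b-1)P_-(\phi)+\max_{\nu\in\cE_-(\phi)}\int\Theta\diff\nu+o(1)<bP_-(\phi).
\]
The spectral radius on $\cB_b$ is at least $\lambda_-(\phi)$, because $\|\cL_\phi^n1\|_\infty\leq\|\cL^n_\phi1\|_{\cB_b}$. It is not larger, since spectrum outside the essential radius consists of eigenvalues with continuous eigenfunctions.
\end{proof}

\section{Thermodynamic formalism for hyperbolic potentials}\label{s:eq}

Let $\phi$ and $b$ be as in Theorem~\ref{t:qc}. Write $\lambda=\lambda_-(\phi)$, $\cL=\lambda^{-1}\cL_\phi$, and $\cB=\cB_b$. By quasi-compactness, in operator norm,
\begin{equation}\label{e:spec}
\cL^n=\sum_{\zeta\in Z}\zeta^n\Bigl(\Pi_\zeta+\sum_{j=1}^{k-1}\binom njN_\zeta^j\Bigr)+O(\theta^n).
\end{equation}
Here $Z$ is a finite subset of the unit circle, the operators $\Pi_\zeta$ and $N_\zeta$ have finite rank, and $0<\theta<1$. We put $\Pi_\zeta=0$ for $\zeta\notin Z$. Since we assume no irreducibility, we must allow Jordan blocks and eigenfunctions with zeros.

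\subsection{A common transition probability kernel}

For $s>1$, let $g_s=(s-\cL)^{-1}1=\sum_{n\geq0}s^{-n-1}\cL^n1$. Then $g_s\geq1/s$ and $\cL g_s\leq sg_s$. The resolvent is meromorphic near $1$, so
\[
g_s=\sum_{i=0}^k(s-1)^{-i}a_i+O(s-1)
\]
with real $a_i\in\cB$. Let $j(x)$ be the largest $i$ with $a_i(x)\neq0$. It exists, and $a_{j(x)}(x)>0$, because $g_s\geq1/s$. The inequality $\cL g_s\leq sg_s$ shows that $j(x)\leq j(y)$ whenever $x\in T^{-1}(y)$. It also shows that the kernels
\[
R_s(y,x)=\frac{m_-(x,y)e^{\phi(x,y)}g_s(x)}{s\lambda g_s(y)},\qquad x\in T^{-1}(y),
\]
have mass at most $1$. As $s\to1^+$, they converge pointwise to
\[
R(y,x)=\frac{m_-(x,y)e^{\phi(x,y)}a_{j(y)}(x)}{\lambda a_{j(y)}(y)}.
\]
Note that $R(y,x)>0$ exactly when $j(x)=j(y)$. We write $Ru(y)=\sum_xR(y,x)u(x)$.

\begin{lemma}\label{l:kernel}
For every $\nu\in\cE_-(\phi)$, the conditional law of $x_0$ given $x_1=y$ is $R(y,\cdot)$.
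\end{lemma}

\begin{proof}
Let $R_\nu$ be this conditional law and $\mu$ the marginal. Since $\nu$ is Markov and invariant,
\[
\int\sum_xR_\nu(y,x)\log\frac{R_\nu(y,x)}{R_s(y,x)}\diff\mu(y)=-F_-(\nu)-\int\phi\diff\nu+\log\lambda+\log s=\log s.
\]
Complete $R_s(y,\cdot)$ to a probability vector by adding one extra point. Pinsker's inequality gives $\int\sum_x|R_\nu-R_s|\diff\mu\to0$ as $s\to1^+$.
\end{proof}

Fix $i$, and put $Y_i=\{j=i\}$ and $g=a_i$. At an iterated preimage of a point of $Y_i$, either $j=i$ or $g=0$. Since $j$ is monotone along orbits,
\begin{equation}\label{e:Rn}
R^nu=\cL^n(gu)/g\qquad\text{on }Y_i.
\end{equation}
The left side is bounded by $\|u\|_\infty$. So, for $u\in\cB$, the polynomial terms in the expansion \eqref{e:spec} of $\cL^n(gu)$ vanish at each point of $Y_i$. With $E_\zeta u=\Pi_\zeta(gu)/g$, we obtain
\begin{equation}\label{e:exp}
\Bigl|R^nu-\sum_{\zeta\in Z}\zeta^nE_\zeta u\Bigr|\leq\frac{C\theta^n\|gu\|_\cB}{g}\qquad\text{on }Y_i.
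\end{equation}
In particular, for each $\zeta$ of modulus one, $E_\zeta u$ is the pointwise limit of $n^{-1}\sum_{l<n}\zeta^{-l}R^lu$. Hence $|E_\zeta u|\leq\|u\|_\infty$.

\subsection{Finiteness and exponential mixing}

Let $\nu\in\cE_-(\phi)$ be ergodic, with marginal $\mu$. By Lemma~\ref{l:kernel}, $j(x_0)=j(x_1)$ almost surely. So $\mu(Y_i)=1$ for some $i$, and we use the notation above for this $i$. By the mean ergodic theorem, $E_\zeta u$ is the orthogonal projection of $u$ onto $\ker(R-\zeta)$ in $L^2(\mu)$.

Suppose that $Rv=\zeta v$ in $L^2(\mu)$ with $|\zeta|=1$. Equality in Jensen's inequality gives $v(x_0)=\zeta v(x_1)$ almost surely. By ergodicity, $|v|$ is constant, and these eigenvalues are simple and form a group. They lie in $Z$, because $\cB$ is dense in $L^2(\mu)$. So they are the $N$th roots of unity for some $N\geq1$, which we call the \emph{period} of $\nu$.

The level sets of an eigenfunction for a primitive root give a cyclically permuted partition $X_0,\dots,X_{N-1}$, with $\mu(X_l)=1/N$. Almost everywhere, we have $E_1u=\int u\diff\mu$ and
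\[
Eu:=\sum_\zeta E_\zeta u=N\sum_l\mathbf 1_{X_l}\int_{X_l}u\diff\mu,\qquad\sum_\zeta\zeta^nE_\zeta u=R^nEu.
\]
The space $\cB$ is separable in the uniform norm. So there is a single point $y\in Y_i$ such that, for all $u\in\cB$,
\begin{equation}\label{e:point}
E_1u(y)=\int u\diff\mu,\qquad E_\zeta u(y)=0\quad\text{if }\zeta^N\neq1.
\end{equation}

\begin{prop}\label{p:finite}
The set $\cE_-(\phi)$ contains only finitely many ergodic measures.
\end{prop}

\begin{proof}
Let $\ell_1,\dots,\ell_r$ be the coordinates of $\Pi_1$ in a basis of its range. By \eqref{e:point}, the marginal of each ergodic measure in $\cE_-(\phi)$, as a functional on $\cB$, lies in the span of the finitely many functionals $u\mapsto\ell_t(a_iu)$.

Distinct ergodic measures give mutually singular laws to $(x_n)_{n\leq0}$. By Lemma~\ref{l:kernel}, the conditional law of this sequence given $x_0$ is the same for all of them. So their marginals are mutually singular. Since $\cB$ is dense in $C(X)$, these marginals are linearly independent on $\cB$.
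\end{proof}

\begin{prop}\label{p:mix}
For $\nu$ as above and $u\in\cB$, we have $\|R^n(u-Eu)\|_{L^2(\mu)}\leq C\theta^{n/8}\|u\|_\cB$.
\end{prop}

\begin{proof}
We first bound the measure of the set where $g$ is small. For $0<\epsilon\leq1$, let $f(t)=\min\{1,\max\{0,2-|t|/\epsilon\}\}$ and $v=f\circ g\in\cB$. The function $tf(t)$ is $2$-Lipschitz and bounded by $\epsilon$. So $\|gv\|_\infty\leq\epsilon$ and $\|gv\|_\cB\leq C$, with $C$ independent of $\epsilon$. By \eqref{e:spec}, $\|\cL^n1\|_\infty\leq Cn^k$ for $n\geq1$. Hence \eqref{e:Rn} gives $|R^nv(y)|\leq Cn^k\epsilon$ at the point $y$ of \eqref{e:point}. Averaging \eqref{e:exp} at $y$ over $N$ consecutive values of $n$, we get
\[
\mu\{g\leq\epsilon\}\leq\int v\diff\mu\leq Cn^k\epsilon+C\theta^n.
\]
Taking $n$ of order $1+\log(1/\epsilon)$ gives $\mu\{g\leq\epsilon\}\leq C\epsilon^{1/2}$.

Now use \eqref{e:exp} on $\{g>\epsilon\}$, and the bound $2\|u\|_\infty$ on its complement. This gives
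\[
\|R^n(u-Eu)\|_{L^2(\mu)}\leq C(\theta^n/\epsilon+\epsilon^{1/4})\|u\|_\cB.
\]
Take $\epsilon=\theta^{n/2}$.
\end{proof}

\subsection{Strongly transitive sets}

\begin{lemma}\label{l:minimal}
Let $J\subseteq X$ be closed with $T^{-1}(J)\subseteq J$, and suppose that the backward orbit of every point of $J$ is dense in $J$. Then at most one ergodic $\nu\in\cE_-(\phi)$ has its marginal $\mu$ carried by $J$, and in that case $\supp\mu=J$.

The period of $\nu$ is $1$ if $J$ is connected. It is also $1$ if $J$ is \emph{exact}, that is, if for each open set $O$ meeting $J$ there is $n$ with $T^{-n}(y)\cap O\neq\emptyset$ for all $y\in J$.
\end{lemma}

\begin{proof}
Each set $\{j\leq i\}$ is closed and backward invariant. So $j$ is a constant $i$ on $J$, and $g=a_i$ is positive and continuous there. Thus $R$ acts on $C(J)$ and gives positive weight to every preimage.

Suppose that $\mu(J)=1$. If $u\geq0$ is continuous and vanishes on $\supp\mu$, then $\int Ru\diff\mu=0$, so $Ru$ vanishes on $\supp\mu$. Hence $\supp\mu$ is backward invariant and equals $J$. For $u\in\cB$, the function $E_1u$ is continuous on $J$, so it equals $\int u\diff\mu$ everywhere on $J$. As $E_1u$ does not depend on $\nu$, the marginal is unique. By Lemma~\ref{l:kernel}, so is $\nu$.

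An eigenfunction $v$ for a primitive $N$th root $\zeta$ has the form $E_\zeta u$, so it is continuous on $J$. By continuity, $v^N$ is constant, $Rv=\zeta v$, and $R1=1$ on all of $J$. Hence $v(x)=\zeta v(y)$ for every edge $(x,y)$ in $J$. The level sets of $v$ then form a cyclically permuted partition of $J$ into $N$ relatively open sets. Connectedness or exactness forces $N=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}

Statement (i) follows from Lemmas~\ref{l:dual} and~\ref{l:hyp} and Theorem~\ref{t:qc}.

By Lemma~\ref{l:hyp}, the ergodic equilibrium states form the nonempty set $\cE(\phi)$. This set is finite by Proposition~\ref{p:finite}, applied to each dominant sign. Its elements are Markov by Lemma~\ref{l:dual}, and diffuse by Lemma~\ref{l:basic}~(iii). This proves (ii).

Statement (iii) is symmetric under time reversal, so assume that $\nu\in\cE_-(\phi)$ with $-$ dominant. The period and the partition depend only on $\nu$, so we may take $b$ with $\alpha b>2$. We have $\int u(x_0)v(x_{nN})\diff\nu=\int v\,R^{nN}u\diff\mu$ and $R^{nN}Eu=Eu$. So Proposition~\ref{p:mix} gives the bound on correlations. It also shows that
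\[
w=\sum_{n\geq0}R^n(u-Eu)+\sum_{\zeta\neq1}\frac{E_\zeta u}{1-\zeta}
\]
belongs to $L^2(\mu)$, and $w-Rw=u-\int u\diff\mu$. The central limit theorem follows from \cite{GL78}, applied to the reversed chain and the real part of $w$.

For (iv), apply Lemma~\ref{l:minimal} with $J=X$, which is connected. Then $\cE_-(\phi)$ is a single measure, with marginal $\mu$ of full support and period $1$. The function $g$ is positive on $X$, hence invertible in $\cB$. By continuity, $E_\zeta u=0$ on $X$ for $\zeta\neq1$. The polynomial terms in \eqref{e:spec} vanish on $Y_i=X$. Hence $\cL^n=\Pi_1+O(\theta^n)$, where $\Pi_1u=g\int u/g\diff\mu$. Put $m=\mu/g$, and rescale $g$ so that $m$ has mass one. If $T^{-1}$ is strongly transitive too, each dominant sign contributes exactly one ergodic equilibrium state.

It remains to prove the analyticity. Let $\phi$ and $\psi$ be $\alpha$-H\"older, and take $b$ large. To $f\in C^\alpha(\cO_2(T),\C)$ associate the backward operator with weight $f$ in place of $e^\phi$. This assignment is linear. Since $f$ is a linear combination of positive H\"older functions, Proposition~\ref{p:LY} shows that the operator is bounded on $\cB$. By the closed graph theorem, it depends continuously on $f$. So $t\mapsto\cL_{\phi+t\psi}$ is analytic.

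The simple leading eigenvalue therefore continues analytically, and for small real $t$ its modulus is $\lambda_-(\phi+t\psi)$. The same holds for the sign $+$ when it is dominant. A sign that is not dominant stays so for small $t$. By Theorem~\ref{t:B} and (i), $P(T,\phi+t\psi)=P_*(\phi+t\psi)$ for small $t$, and (iv) follows. \qed

\section{Measures of maximal entropy}\label{s:mme}

\begin{proof}[Proof of Theorem~\ref{t:C}]
We may assume that $d:=d_-\geq d_+$. Then $d\geq2$, since a homeomorphism preserves a probability measure. We have $P_\pm(0)=\log d_\pm$. By the equality case of Gibbs' inequality, $\cE_-(0)$ consists of the Markov measures with backward kernel $m_-/d$. They correspond to the probability measures $\mu$ on $X$ with $\cL_0^*\mu=d\mu$.

\smallskip
\emph{Step 1. There is a potential $\psi$ with $P_-(\psi)+P_+(-\psi)<2\log d$.}
If $d_+<d$, take $\psi=0$. Suppose that $d_+=d$. The laws of $(x_0,x_1)$ under $\cE_-(0)$ and under $\cE_+(0)$ form two compact convex sets. They are disjoint, because $T$ would preserve the marginal of a common element. So some potential $\psi_0$ satisfies $\max_{\cE_-(0)}\int\psi_0<\min_{\cE_+(0)}\int\psi_0$. By \eqref{e:der}, we can take $\psi=t\psi_0$ with $t>0$ small.

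\smallskip
\emph{Step 2. The set $\cE_-(0)$ contains a diffuse measure.}
For smooth $u$, put $u_n=d^{-n}\cL_0^nu$. This function is continuous. Outside a finite set, $\cL_0^nu=\sum_\tau u\circ\tau$, where $\tau$ runs over the $d^n$ local backward branches of length $n$. Let $S_n\psi$ be the sum of $\psi$ along a branch. Then
\[
|\nabla\cL_0^nu|^2\leq\sum_\tau e^{S_n\psi}\cdot\sum_\tau e^{-S_n\psi}|\nabla(u\circ\tau)|^2.
\]
Conformal invariance of the Dirichlet integral gives
\[
\|\nabla\cL_0^nu\|^2_{L^2}\leq\|(\cL^-_\psi)^n1\|_\infty\,\|(\cL^+_{-\psi})^n1\|_\infty\,\|\nabla u\|^2_{L^2}.
\]
By Step~1, $\|\nabla u_n\|_{L^2}\leq C\theta^n\|\nabla u\|_{L^2}$ for some $\theta<1$. If $d_+<d$, we can take $\theta=\sqrt{d_+/d}$. Finite sets are removable, so $u_n\in W^{1,2}(X)$.

The density of the probability measure $d^{-1}\cL_0^*A$ is bounded except near finitely many points $z$, where it is $O(\dist(\cdot,z)^{-2+2/d_+})$. So it lies in $L^s(A)$ for some $s>1$. The Sobolev--Poincar\'e inequality gives $|\int(u_{n+1}-u_n)\diff A|\leq C\|\nabla u_n\|_{L^2}$. Hence $(d^{-1}\cL_0^*)^nA$ converges to a probability measure $\mu_-$ with $\cL_0^*\mu_-=d\mu_-$, and
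\begin{equation}\label{e:W12}
\Bigl\|u_n-\int u\diff\mu_-\Bigr\|_{L^2}+\|\nabla u_n\|_{L^2}\leq C\theta^n\|\nabla u\|_{L^2}.
\end{equation}
Since points have zero capacity, the case $n=0$ shows that $\mu_-$ has no atoms. Let $\nu_-\in\cE_-(0)$ be the corresponding Markov measure.

\smallskip
\emph{Step 3. The measure $\nu_-$ is the only diffuse measure in $\cE_-(0)$.}
Let $\nu\in\cE_-(0)$ be diffuse, with marginal $\mu$, and let $u$ be smooth. Choose $\epsilon>0$ with $\theta e^\epsilon<1$, and put $r_n=\exp(-e^{\epsilon n})$. Apply Poincar\'e's inequality on concentric balls with doubling radii. The mean of $u_n$ over $B(y,r_n)$ then differs from $\int u_n\diff A$ by at most $C\log(1/r_n)\|\nabla u_n\|_{L^2}$, which tends to $0$ uniformly in $y$. Since $\int u_n\diff\mu=\int u\diff\mu$, it suffices to show that
\begin{equation}\label{e:goal}
\int o_{u_n}(y,r_n)\diff\mu(y)\to0.
\end{equation}

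Let $W$ be a neighborhood of $S$ in $\cO_2(T)$. There is $C_W\geq1$ such that, for all $r>0$, the set $\pi_1U(\gamma,r)$ lies in $B(\pi_1\gamma,C_Wr^{1/d})$, and lies in $B(\pi_1\gamma,C_Wr)$ if $\pi(\gamma)\notin W$. Let $V_n$ be the number of indices $0\leq l<n$ with $(x_l,x_{l+1})\in W$. Iterating \eqref{e:osc} with $\phi=0$ gives
\[
\int o_{u_n}(y,r_n)\diff\mu(y)\leq\int o_u(x_0,\rho_n)\diff\nu,\qquad\log\rho_n=n\log C_W-d^{-V_n}e^{\epsilon n}.
\]
On the event $\{V_n\log d\leq\epsilon n/2\}$, the radius $\rho_n$ tends to $0$ uniformly. By Markov's inequality, the complement of this event has measure at most $2\nu(W)\log d/\epsilon$. Since $\nu(S)=0$, this is arbitrarily small for small $W$. This proves \eqref{e:goal}, so $\mu=\mu_-$ and $\nu=\nu_-$.

If $\nu_-$ is a proper convex combination of two invariant measures, then both are diffuse and lie in $\cE_-(0)$. So $\nu_-$ is ergodic.

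\smallskip
\emph{Step 4. Conclusion.}
By Corollary~\ref{c:top}~(ii), $h(T)=\log d$ and $\nu_-$ has maximal entropy. If $d_+=d$, time reversal gives a second such measure $\nu_+$, the only diffuse element of $\cE_+(0)$. It differs from $\nu_-$ by the disjointness in Step~1.

Let $\nu$ be any ergodic measure of maximal entropy. Then $\nu\in\cE(0)$ by Corollary~\ref{c:top}~(i). If $\nu$ is diffuse, it is one of the measures just found. Otherwise, Lemma~\ref{l:basic}~(iii) gives $h_+(\nu)=h_-(\nu)=\log d$. Then $d_+=d$ and $\nu\in\cE_+(0)\cap\cE_-(0)$, which is impossible.

Finally, $h_-(\nu_-)=\log d$, so the same contradiction shows that $\nu_-$ is not balanced. The same holds for $\nu_+$ when it exists. If no singular edge lies on a cycle, Theorem~\ref{t:B} shows that the zero potential is hyperbolic. So is every potential close to a constant.
\end{proof}

\end{document}
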